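\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\En}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\uv}{\mathbf{e}}

\begin{document}
\title{Interacting Random Walkers with a True Critical Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walkers of Agliari, Casartelli and Vezzani, which cross a link of a chain at a rate $f$ depending on the number of particles on that link. We estimate the exact (Green--Kubo) diffusivity $D(\mu)$ at density $\mu$, with no local equilibrium ansatz. For every positive, eventually non-increasing rate we prove that $D$ equals, up to constant factors, the inverse square of the Poissonian average of $[kf(k)]^{-1/2}$. Hence $D$ is positive below $\mu_c=\liminf_k\,[k!\sqrt{f(k)}]^{1/k}$ and zero above it. The same critical density is obtained when $f$ has finitely many zeros. For the rate originally proposed $\mu_c=\infty$, which proves that its pseudo-critical density does not stop diffusion. Other rates give a true transition, although equilibrium is a product of Poissonians and no jump is forbidden. The transition can have any positive exponent or be discontinuous. We also find the scaling with the size in the subdiffusive phase, and show that for positive rates the transition is absent in higher dimensions.
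\end{abstract}

\maketitle

\section{Introduction}

The transport of matter through a medium close to equilibrium is usually summarized by one function, the diffusivity $D(\mu)$ at density $\mu$. If the microscopic motion is hindered in some configurations, one would like to know whether this only lowers $D$ or makes it vanish.

Agliari, Casartelli and Vezzani \cite{acv} raised this question for a misanthrope process \cite{evans} in which the hopping rate $f$ of a walker depends on the population of the link to be crossed. They showed that equilibrium is a product of Poissonians for every $f$. By assuming the same form in the presence of a gradient, they obtained an approximate diffusivity $\tilde D$. This stays positive when $f$ vanishes at some population, and their simulations showed only a slowing down. They related the lack of criticality to the regularity of the equilibrium state.

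The model is of non-gradient type, so its exact diffusivity is given by a variational formula over infinitely many parameters \cite{spohn,varadhan}. For other lattice gases, trial functions have given accurate upper bounds \cite{akm}, and there is a quantitative theory for rates bounded away from zero \cite{ggm,fgw}. For exclusion gases with forbidden jumps, positivity of $D$ has been proved by means of mobile clusters \cite{bt,shapira}, and it is conjectured to hold throughout the ergodic regime \cite{shapira1d}. Degenerate rates with unbounded populations have been treated in the gradient case \cite{sasada0}. For one walker in an autonomous fluctuating medium, a classical problem \cite{zwanzig}, sufficient moment conditions for diffusion are known \cite{biskup,biskuppan}. These results do not cover the present model, where the populations are unbounded and the obstacles are made of the transported particles themselves.

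Here we locate the diffusive phase for all rates that are positive and non-increasing at large populations, up to constant factors. When $f$ has no zeros, the result is
\begin{equation}\label{eq:head}
D(\mu)\asymp\Bigl[\,\sum_{k\ge1}\frac{e^{-\mu}\mu^k}{k!}\,\frac{1}{\sqrt{kf(k)}}\Bigr]^{-2},
\end{equation}
where $\asymp$ denotes upper and lower bounds with constant factors, uniformly on compact intervals of positive densities. The square root has a simple heuristic meaning. A pile of $k$ particles blocks the chain for a time $\tau_k\approx1/[kf(k)]$. Meanwhile the current is stopped only within a diffusion length $\sqrt{D\tau_k}$ of the pile. Asking that these regions cover a fraction of order one of the chain gives Eq.~(\ref{eq:head}).

The series in Eq.~(\ref{eq:head}) can have a finite radius of convergence. For instance, $f(k)=(k!)^{-2}$ gives $D\asymp1-\mu$ just below $\mu=1$, and $D=0$ for $\mu\ge1$. A diffusivity vanishing on a whole interval is familiar when equilibrium is singular, as in zero-range condensation \cite{evans}, when ergodicity is lost, or when the medium has quenched bottlenecks \cite{dho}. Here the system is homogeneous, all jumps have positive rate, and the equilibrium state is that of free walkers.

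Section \ref{sec:model} defines the model and its diffusivity. Section \ref{sec:results} compares the latter with $\tilde D$ and states our bounds, which hold at finite size. They are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:critical} derives the critical density, the exponents, the scaling with the size and the role of dimensionality.

\section{The model}\label{sec:model}

Consider sites $i=0,\dots,L$ with occupation numbers $n_i$. We use the continuous time version of the dynamics of \cite{acv}: each particle on $i$ jumps to $i\pm1$ at rate $f(n_i+n_{i\pm1})\ge0$. The end sites are reservoirs. They are refreshed infinitely fast, so the rates involving $n_0$ and $n_L$ are averaged over a Poissonian. When both reservoirs have density $\mu$, detailed balance holds for the product of the distributions
$$p_k=e^{-\mu}\mu^k/k!\,.$$
We denote this product by $\pi$, on any set of sites, and its averages by $\av{\cdot}$.

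We assume that there are a positive non-increasing sequence $g$, an integer $a\ge0$ and a constant $\kappa$ such that
\begin{equation}\label{eq:hyp}
f(k)\le\kappa\,g(k)\quad(k\ge1),\qquad f(k)\ge g(k)\quad(k>a).
\end{equation}
Every $f$ that is positive and non-increasing for large $k$ qualifies, with $a$ its last zero, or $a=0$ if there is none. So does the rate of \cite{acv},
\begin{equation}\label{eq:acv}
f(k)=\tfrac12\bigl[1-e^{-(k/2-N_c)^2}\bigr],
\end{equation}
with $g$ constant and $a=\lceil2N_c\rceil$. (We have restored the minus sign in the exponent, which is missing from the formula printed there.)

Let $\uv_i$ denote one particle on $i$. For a function $H$ of the configuration put
\begin{equation}\label{eq:energy}
\nabla_iH(n)=H(n+\uv_{i+1})-H(n+\uv_i),\qquad
\En(H)=\sum_{i=0}^{L-1}\av{f(n_i+n_{i+1}+1)\,(\nabla_iH)^2}.
\end{equation}
We call $H$ \emph{admissible} if $H=n_L+F(n_1,\dots,n_{L-1})$, with $F$ of at most polynomial growth. The diffusivity of the chain is
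\begin{equation}\label{eq:DL}
D_L(\mu)=L\,\inf\{\En(H):H\ \text{admissible}\}.
\end{equation}

To see the meaning of this definition, let $Q_t$ be the net number of particles crossing the last link up to time $t$, at equilibrium. Then
\begin{equation}\label{eq:kubo}
\frac{D_L}{L}=\lim_{t\to\infty}\frac{\av{Q_t^2}}{2\mu t},
\end{equation}
which is the Kubo expression for the flux per unit density difference between the reservoirs, in linear response. We recall the standard derivation \cite{spohn}. Since $kp_k=\mu p_{k-1}$, the Dirichlet form of the process is $\mu\En(F)$, and the fluxes $j_i=(n_i-n_{i+1})f(n_i+n_{i+1})$ obey
\begin{equation}\label{eq:parts}
\av{j_iF}=-\mu\av{f(n_i+n_{i+1}+1)\nabla_iF}.
\end{equation}
Let $I_t$ be the time integral of $j_{L-1}$, averaged over $n_L$. Then $Q_t-I_t$ is a martingale of variance $2\mu t\,\En(n_L)$. Under time reversal $Q_t$ is odd and $I_t$ is even, so $\av{Q_t^2}=2\mu t\,\En(n_L)-\av{I_t^2}$. By the spectral theorem, $\av{I_t^2}/t$ tends to $2\sup_F[2\av{j_{L-1}F}-\mu\En(F)]$. Finitely supported $F$ suffice here, because the total jump rate grows at most linearly. Equation (\ref{eq:parts}) now gives Eq.~(\ref{eq:kubo}).

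\section{Analytical results on the diffusivity}\label{sec:results}

We first collect some standard consequences of Eq.~(\ref{eq:DL}); compare \cite{ggm,fgw}. Take admissible functions for lengths $L_1$ and $L_2$. In the first replace $n_{L_1}$ by $\sum_{i\ge L_1}n_i$, shift the second by $L_1$, and average them with weights proportional to $L_1$ and $L_2$. Their gradients live on disjoint sets of links, so $LD_L$ is subadditive. Hence
\begin{equation}
D=\lim_{L\to\infty}D_L=\inf_LD_L
\end{equation}
exists. It coincides with the Green--Kubo coefficient in its variational form \cite{spohn,varadhan},
$$D=\inf_\phi\av{f(n_0+n_1+1)(1+\nabla_0\Gamma_\phi)^2},$$
where $\Gamma_\phi$ is the sum of all translates of a local function $\phi$ of polynomial growth. For the inequality $\le$, take $LH=\sum_iin_i$ plus the translates of $\phi$ lying inside the chain. For $\ge$, take $\phi=F$. Then $1+\nabla_0\Gamma_F$ is the sum of the $L$ gradients $\nabla_iH$ translated to the link $(0,1)$, and the Schwarz inequality applies.

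The approximate diffusivity of \cite{acv}, before its Gaussian simplification, is
$$\tilde D=\frac{\av{(n_0-n_1)^2f(n_0+n_1)}}{2\mu}=\av{f(n_0+n_1+1)}=D_1 .$$
It is thus exact for a single link. For any $L$ it is the value given by the linear function $H=\sum_iin_i/L$. By Eq.~(\ref{eq:parts}), this function can be a minimizer for $L=3$ only if $j_0+j_1+j_2$ has zero mean at fixed $n_1,n_2$. This requires $(n-m)f(n+m)=u(n)-u(m)$ for some function $u$. Taking $m=0,1$ gives $(n-1)f(n+1)=nf(n)-f(1)$, so $f$ is affine and, being bounded, constant. Therefore $D<\tilde D$ at every density for every non-constant rate, in line with a general principle \cite{sasada}.

In the other direction, $\sum_i\av{\nabla_iH}=1$ and the Schwarz inequality give $D\ge\av{1/f(n_0+n_1+1)}^{-1}$. This harmonic mean vanishes as soon as $f$ has a zero, while $\tilde D$ never vanishes. Neither bound locates a transition.

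To state our result, define
\begin{equation}\label{eq:S}
\tau_k=\frac1{kg(k)},\qquad w_k=p_k\sqrt{\tau_k},\qquad
S_N=1+\sum_{k=1}^Nw_k,\qquad
S_N^*=1+\sum_{k=1}^N\frac{p_k}{\sqrt{k\,g(k+a)}} .
\end{equation}
Let $S$ and $S^*$ be the possibly infinite limits as $N\to\infty$. Let $q_N$ be the probability that a Poissonian variable of mean $4\mu$ exceeds $N$. From now on $\mu$ ranges in a compact subset of $(0,\infty)$. The positive constants $c,C$ may change from line to line, and depend only on this set and on the data in Eq.~(\ref{eq:hyp}).

\medskip\noindent\textbf{Theorem.} \emph{For all $L\ge2$ and $N\ge1$,}
\begin{align}
D_L&\le C\bigl(S_N^{-2}+e^{-cLp_N}\bigr),\label{eq:up}\\
D_L&\ge c\,(S_N^*)^{-2}\qquad\text{\emph{whenever }}Lq_N\le1.\label{eq:low}
\end{align}
\emph{Consequently,}
\begin{equation}\label{eq:main}
c\,(S^*)^{-2}\le D\le C\,S^{-2}.
\end{equation}

Equation (\ref{eq:main}) follows by letting first $L$ and then $N$ diverge in Eq.~(\ref{eq:up}), and by using $S_N^*\le S^*$ in Eq.~(\ref{eq:low}). If $f$ has no zeros we can take $a=0$, after reducing $g$ by a constant factor. Then $S^*=S$, and we obtain Eq.~(\ref{eq:head}). The two sides also match, for any $a$, when $g(k+1)\ge cg(k)$. In general the $k$-th term of $S^*$ lies between $w_k$ and $Ck^aw_{k+a}$, so the two series always have the same radius of convergence in $\mu$.

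\section{Upper bound on the diffusivity}\label{sec:upper}

We need a trial function whose gradient is concentrated on tall piles, where $f$ is small, and which changes little when a pile gains a particle. To this end each site will hand its share of the gradient to a pile on its right, looking for each height within a suitable distance.

Put $M=\lfloor L/2\rfloor$, $S_0=1$, $\ell_0=1$, and
$$\ell_k=\min\bigl\{M,\lceil12\sqrt{\tau_k}/S_{k-1}\rceil\bigr\}\qquad(1\le k\le N).$$
For $y=1,\dots,M$, let $K_y$ be the largest $k\in\{0,\dots,N\}$ such that some site of $[y,y+\ell_k)$ holds at least $k$ particles. Let $A_y$ be the first site $z\ge y$ with $n_z\ge K_y$. These variables depend only on $n_1,\dots,n_{L-1}$, and $A_y<L$. Hence
\begin{equation}
H=\frac1M\sum_{y=1}^M\ \sum_{z=A_y+1}^L(n_z-\mu)
\end{equation}
is admissible.

Write $M[H(n+\uv_i)-H(n)]=\#\{y:A_y(n)<i\}+\Delta_i$. Here $\Delta_i$ is the change of the double sum, evaluated on $n+\uv_i$, when the limits $A_y(n)$ are replaced by $A_y(n+\uv_i)$. With $Y_i=\#\{y:A_y=i\}$ we have $M\nabla_iH=Y_i+\Delta_{i+1}-\Delta_i$. The rate in Eq.~(\ref{eq:energy}) is at most $\kappa\min\{g(n_i+1),g(n_{i+1}+1)\}$, so
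\begin{equation}\label{eq:YD}
D_L\le C\max_i\av{g(n_i+1)\,(Y_i^2+\Delta_i^2)} .
\end{equation}

Fix $i$, and extend the configuration to all integers by independent Poissonians. For $0\le k\le N$ we define four objects, none of which depends on $n_i$.
\begin{itemize}
\item $T_k=\min\{\ell_k,\max(T^-,T^+)\}$, where $T^\pm\ge1$ are the distances from $i$ to the nearest sites on its right and left holding at least $k$ particles.
\item $G_{y,k}$ is the event that, for each $j$ with $k<j\le N$, no site of $[y,y+\ell_j)$ other than $i$ holds $j$ or more particles.
\item $X_k$ is the number of $y\in(i-T_k,i]$ for which $G_{y,k}$ occurs.
\item $V_k=k+\mu+\max\bigl|\sum_{z=1}^d(n_{i\pm z}-\mu)\bigr|$, the maximum being over both signs and $d\le T_k$.
\end{itemize}
Every $y$ with $K_y=k$ and $A_y=i$ is counted in $X_k$. Thus
\begin{equation}\label{eq:Y}
Y_i\le\sum_{k\le\min(n_i,N)}X_k .
\end{equation}

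Now add a particle on $i$, and let $k=n_i+1$. Among the sets $\{z:n_z\ge j\}$ only the one with $j=k$ changes. So $A_y$ can change only if $k\le N$ and the new values are $K_y=k$, $A_y=i$. There are at most $X_k$ such $y$. If the old $K_y$ was also $k$, the old $A_y$ was $i+T^+<y+\ell_k$. If it was smaller, the old $A_y$ lay in $[y,i]$, because $n_i=k-1\ge K_y$. In both cases $A_y$ has moved by at most $T_k$. Therefore
\begin{equation}\label{eq:Delta}
|\Delta_i|\le X_kV_k\quad\text{if }n_i=k-1<N,\qquad\Delta_i=0\quad\text{if }n_i\ge N.
\end{equation}

To estimate the moments, set
$$m_k=\min(\ell_k,1/p_k),\qquad\theta_k=\exp\Bigl(-\sum_{k<j\le N}p_j\ell_j\Bigr).$$
Clearly $\mathrm{Prob}(T_k>d)\le Ce^{-d/m_k}$. On each site $z\ge y$ other than $i$, the event $G_{y,k}$ excludes the values $j\in(k,N]$ with $\ell_j>z-y$. Hence $\mathrm{Prob}(G_{y,k})\le e\,\theta_k$. Writing $\|\cdot\|_p$ for the $L^p(\pi)$ norm, we get
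\begin{equation}\label{eq:mom}
\|X_k\|_4\le\sum_{d\ge0}\bigl[e\,\theta_k\,\mathrm{Prob}(T_k>d)\bigr]^{1/8}\le Cm_k\theta_k^{1/8},
\qquad\|V_k\|_4\le C(k+\sqrt{m_k}).
\end{equation}
For the second bound, Doob's inequality shows that the maximum of the first $d$ partial sums has $L^8$ norm at most $C\sqrt d$. We apply this on the event $T_k\le m_k$ and, with H\"older's inequality, on each event $2^{j-1}m_k<T_k\le2^jm_k$. The tail of $T_k$ makes the sum over $j\ge1$ converge.

We insert Eqs.~(\ref{eq:Y})--(\ref{eq:mom}) into Eq.~(\ref{eq:YD}). For $Y_i$ we use the Schwarz inequality and $\av{(n_i+1)\ind_{n_i\ge k}}\le C(k+1)p_k$. For $\Delta_i$ we use $p_{k-1}g(k)=p_k/(\mu\tau_k)$. The result is
\begin{equation}\label{eq:sum}
D_L\le C\theta_0^{1/4}+C\sum_{k=1}^N\frac{p_k}{\tau_k}\,m_k^2(k^2+m_k)\,\theta_k^{1/4}.
\end{equation}

Since $1/p_k=\sqrt{\tau_k}/w_k$ and $S_k=S_{k-1}+w_k$, we have $m_k\le1+13\sqrt{\tau_k}/S_k$. Monotonicity of $g$ gives $g(k)S_k^2\le C$. With $m_k^2k^2\le m_k^3+k^6$, these facts imply
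\begin{equation}\label{eq:term}
\frac{p_k}{\tau_k}\,m_k^2(k^2+m_k)\le C\Bigl(\frac{k^7p_k}{S_k^2}+\frac{w_k}{S_k^3}\Bigr).
\end{equation}
If $\ell_j<M$, then $p_j\ell_j\ge12w_j/S_{j-1}\ge12\ln(S_j/S_{j-1})$. If $\ell_j=M$, then $p_j\ell_j\ge M\min(p_0,p_N)\ge cLp_N$. Therefore
\begin{equation}\label{eq:theta}
\theta_k^{1/4}\le(S_k/S_N)^3+e^{-cLp_N}.
\end{equation}
The right side of Eq.~(\ref{eq:term}), multiplied by $(S_k/S_N)^3$, sums to at most $CS_N^{-2}$. Without this factor it sums to at most $C$, because $\sum_kw_k/S_k^3\le\int_1^\infty x^{-3}dx$. Equations (\ref{eq:sum})--(\ref{eq:theta}) thus prove Eq.~(\ref{eq:up}).

\section{Lower bound on the diffusivity}\label{sec:lower}

We must show that every admissible $H$ has a large enough $\En(H)$. We shall carry one extra particle across the chain inside a mobile cluster, levelling the piles gradually as the cluster approaches and rebuilding them behind it. Path estimates \cite{ds} and mobile clusters \cite{bt,shapira} are established tools. The square root in $S^*$ comes from an additional fact: the contributions of different positions of the cluster to the levelling of one pile are orthogonal.

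Put $s_0=40(a+1)$ and $\Sigma=S_N^*$. We can assume $N\ge s_0$, since raising $N$ to $s_0$ preserves $Lq_N\le1$ and changes $\Sigma$ by a bounded factor. Note that $q_N\le1/2$.

\subsection{Paths}

The form (\ref{eq:energy}), taken on any segment, is that of an electric network whose nodes are the configurations $\omega$. A jump from $i$ to $i\pm1$ has conductance
$$\pi(\omega)\,\omega_i\,f(\omega_i+\omega_{i\pm1})/\mu .$$
The resistance $R$ of a path is the sum of the inverse conductances of its jumps. Suppose that the path joins $\omega$ to $\omega'$, both having $s$ particles (mass $s$). After erasing loops, the Schwarz inequality gives
\begin{equation}\label{eq:path}
|h(\omega)-h(\omega')|^2\le R\,\En^s(h),
\end{equation}
where $\En^s$ is the part of $\En$ due to the jumps between configurations of mass $s$.

By a \emph{move} we mean any redistribution of the particles of one link, and we call their number the \emph{load} of the move. For $m\le N$, the inequality $w_m\le\Sigma$ gives $1/g(m)\le C^m(m!)^2\Sigma^2$. On at most eight sites, a configuration of mass $s\ge1$ has weight at least $C^{-s}/s!$. On such a segment, a move of load $m$ with $a<m\le N$ therefore has resistance at most
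\begin{equation}\label{eq:crude}
C^s\,s!\,(m!)^2\,\Sigma^2 .
\end{equation}

Consider now a \emph{block} of four sites. For a configuration $\omega$ of the block, let $s$ be its mass, $k$ its largest entry, and $t=s-k$. We call $\omega$ \emph{steep} if $s_0\le s\le N$ and $k>s/3$. For each $s$ fix a flat configuration $\zeta^s$, with mass $s$ and entries differing by at most one. It is not steep. We claim that each steep $\omega$ is joined to $\zeta^s$, inside the block, by a path whose resistance $R(\omega)$ satisfies
\begin{equation}\label{eq:level}
\pi(\omega)R(\omega)\le\frac{C\,2^t}{k\,g(k+a)}+C^s(s!)^{1.9}\,\Sigma^2 .
\end{equation}
By reflection we may suppose that the largest entry is on site $i\in\{1,2\}$. The path has four stages.

({\it i}) If the link $(i+1,i+2)$ holds more than $a$ particles, put them all on $i+2$. The load is at most $t<2s/3$. In either case site $i+1$ now holds $x\le a$ particles, and the configuration has weight at least $2^{-t}\pi(\omega)$.

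({\it ii}) Transfer $\lfloor(k-x)/2\rfloor$ particles from $i$ to $i+1$. The load $k+x$ lies in $(a,k+a]$. Jump number $j=0,1,\dots$ has resistance at most
$$\frac{2^{t+1}\mu}{\pi(\omega)\,k\,g(k+a)}\ \prod_{l=0}^{j-1}\frac{x+1+l}{k-l}.$$
All factors in the product are at most $1$, and the first is at most $(a+1)/k$. So the products sum to at most $a+2$. This gives the first term of Eq.~(\ref{eq:level}).

({\it iii}) If $i=1$, share the particles of the link $(2,3)$ as evenly as possible. The load lies between $(k-1)/2$ and $s-k/2$. For both values of $i$, the masses $u,v$ of the two halves of the block are now at least $k/4-1\ge s/20$.

({\it iv}) With one move in each half, leave $\lfloor u/2\rfloor$ and $\lfloor v/2\rfloor$ particles on the outer sites. Both numbers are at most $19s/40$, and each half of $\zeta^s$ has mass at least $s/2-1\ge19s/40$. So one move on the middle link, with load between $s/2$ and $s/2+1$, gives the halves the masses that they have in $\zeta^s$. One more move in each half reaches $\zeta^s$.

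Outside stage ({\it ii}) there are at most seven moves, all with loads in $(a,0.95s]$. Equation (\ref{eq:crude}) and $\pi(\omega)\le(4\mu)^s/s!$ give the second term of Eq.~(\ref{eq:level}).

\subsection{Gradual levelling}

For steep $\omega$ define
$$\lambda(\omega)=\bigl[2^t\pi(\omega)R(\omega)\bigr]^{1/2},\qquad\ell(\omega)=\lceil\lambda(\omega)/\Sigma\rceil .$$
A primed sum will run over steep configurations. Since $\av{2^{n_1+n_2+n_3}}=e^{3\mu}$, Eq.~(\ref{eq:level}) gives
$${\sum_\omega}'\pi\lambda\le C\sum_{k=1}^N\frac{p_k}{\sqrt{k\,g(k+a)}}+\Sigma\sum_s\frac{C^s}{(s!)^{0.05}}\le C\Sigma .$$
Consequently
\begin{equation}\label{eq:budget}
{\sum_\omega}'\pi\,\ell\le C,\qquad{\sum_\omega}'\pi\,\lambda^2/\ell\le C\Sigma^2 .
\end{equation}
For $r=0,1,\dots$ put $\varphi_r(\omega)=\max\{0,1-r/\ell(\omega)\}$, and define a probability distribution on the block by
\begin{equation}
\nu_r=\frac1{1-q_N}\Bigl[\pi\,\ind_{s\le N}+{\sum_\omega}'\pi(\omega)\varphi_r(\omega)\,(\delta_{\zeta^s}-\delta_\omega)\Bigr].
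\end{equation}
In words, we draw a block of mass at most $N$ and, if it is steep, flatten it with probability $\varphi_r$. The extra particle is represented by the signed measure
$$\chi=\delta_{\xi'}-\delta_\xi,\qquad\xi=(a+1,0,a+1,0),\qquad\xi'=(a+2,0,a+1,0).$$
We write $\nu(h)$ for the integral of $h$ with respect to $\nu$. Four properties of these measures are needed.

First, $\xi$ and $\xi'$ have mass below $s_0$, so $\nu_r/\pi$ takes the same value on both. Hence
\begin{equation}\label{eq:orth}
\av{(\chi/\pi)(\nu_r/\pi)}=0\quad\text{for all }r.
\end{equation}

Second,
\begin{equation}\label{eq:L2}
\av{(\nu_r/\pi)^2}\le\frac{1+\epsilon_r}{(1-q_N)^2},\qquad\epsilon_r\ge0,\qquad\sum_r\epsilon_r\le C.
\end{equation}
At fixed mass $s$ the distribution $\pi$ is multinomial. Steep configurations have conditional probability at most $4e^{-s/72}$, by Hoeffding's inequality. The configuration $\zeta^s$ is a mode, so its conditional probability is at least $(s+1)^{-3}$. The weight added to $\zeta^s$ is thus at most $C\pi(\zeta^s)$, and no other weight is increased. We can therefore take $\epsilon_r=C\sum'\pi\varphi_r$. This is summable by Eq.~(\ref{eq:budget}), because $\sum_r\varphi_r\le\ell$.

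Third, for every function $h$ on a block,
\begin{equation}\label{eq:step}
|\nu_{r+1}(h)-\nu_r(h)|^2\le\gamma_r\,\En(h),\qquad\sum_r\gamma_r\le C\Sigma^2 .
\end{equation}
Indeed $\varphi_r-\varphi_{r+1}=\ind_{r<\ell}/\ell$. By Eq.~(\ref{eq:path}) and the Schwarz inequality, the left side is at most
$$4\Bigl[{\sum_\omega}'\pi\,\frac{\lambda^2}{\ell^2}\,\ind_{r<\ell}\Bigr]\Bigl[{\sum_\omega}'2^{-t}\En^s(h)\Bigr].$$
At most $4(t+1)^2$ configurations have given $s$ and $t$, so the second bracket is at most $C\En(h)$. The first, summed over $r$, is bounded by Eq.~(\ref{eq:budget}).

Fourth, for every function $h$ on two adjacent blocks,
\begin{equation}\label{eq:swap}
|(\chi\otimes\nu_0)(h)-(\nu_0\otimes\chi)(h)|^2\le C\Sigma^2\,\En(h).
\end{equation}
To prove this, note that a pair of sites $(j,0)$ with $j>a$ can overtake a site with any number $k$ of particles:
\begin{align*}
&(j,0,k)\to(k,j-k,k)\to(k,j,0)&&\text{if }k\le j,\\
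&(j,0,k)\to(j,k-j,j)\to(k,0,j)\to(k,j,0)&&\text{if }k>j.
\end{align*}
All loads equal $j$ or $\max(j,k)$. A configuration $\omega$ of mass $s$ in the support of $\nu_0$ is not steep. So at most 24 moves, with loads in $(a,\max(s_0,s/3)]$, lead from $(\xi,\omega)$ to $(\omega,\xi)$, and likewise for $\xi'$. By Eq.~(\ref{eq:crude}) their resistance is at most $C^{s+1}(s!)^{5/3}\Sigma^2$. Under $\nu_0$, mass $s$ has probability at most $2(4\mu)^s/s!$. Since $\sum_sC^s(s!)^{-1/6}$ converges, Eq.~(\ref{eq:swap}) follows from Eq.~(\ref{eq:path}).

\subsection{Crossing the chain}

Let block $b$ consist of the sites $4b-3,\dots,4b$, for $b=0,\dots,B$, where $B=\lceil(L+3)/4\rceil\le L$. Extend an admissible function to these sites as $H=F+\sum_{i\ge L}n_i$. Its gradients on the added links vanish, so $\En(H)$ is unchanged.

Let $\sigma_y$ be the product measure with $\chi$ on block $y$ and $\nu_{|b-y|-1}$ on each block $b\ne y$. The function $H$ does not depend on block $0$, and it depends on block $B$ only by adding its mass. Hence
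\begin{equation}\label{eq:ends}
\sigma_0(H)=0,\qquad\sigma_B(H)=1 .
\end{equation}

We pass from $\sigma_y$ to $\sigma_{y+1}$ in steps. First we exchange the factors on blocks $y$ and $y+1$. Then we update the other blocks $b$ from left to right. Each update replaces $\nu_r$ by $\nu_{r+1}$ or conversely, for some $r=r(y,b)$. At fixed $y$, each value of $r$ occurs at most twice.

Let $W_y$ and $W_{y,b}$ be the densities, relative to $\pi$, of the factors left untouched by the exchange and by the update of block $b$, respectively. Each contains at most one factor $\chi/\pi$ and at most $B$ factors $\nu_r/\pi$, with each $r$ occurring at most four times. By Eq.~(\ref{eq:L2}) and $Lq_N\le1$,
\begin{equation}\label{eq:W}
\av{W_y^2},\ \av{W_{y,b}^2}\le C(1-q_N)^{-2B}\prod_r(1+\epsilon_r)^4\le C .
\end{equation}
Let $h_y$ and $h_{y,b}$ be the averages of $W_yH$ and $W_{y,b}H$ over the untouched blocks. They are functions on two blocks and on one block. Equations (\ref{eq:step})--(\ref{eq:ends}) give
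\begin{equation}\label{eq:tele}
1\le C\Sigma\sum_y\En(h_y)^{1/2}+\sum_{y,b}\bigl[\gamma_{r(y,b)}\,\En(h_{y,b})\bigr]^{1/2}.
\end{equation}

By Eq.~(\ref{eq:W}) and the Schwarz inequality, $\En(h_y)$ is at most $C$ times the part of $\En(H)$ due to the links within blocks $y$ and $y+1$ taken together. So $\sum_y\En(h_y)\le C\En(H)$.

For the second sum, fix $b$. The functions $W_{y,b}$ with different $y$ are \emph{orthogonal}. Indeed, on block $y+1$ the function $W_{y,b}$ has the factor $\chi/\pi$, while any other $W_{y',b}$ has a factor $\nu_r/\pi$, and Eq.~(\ref{eq:orth}) applies. For a jump $\omega\to\omega'$ in block $b$, let $U=H(\omega',\cdot)-H(\omega,\cdot)$, a function of the other blocks. Bessel's inequality and Eq.~(\ref{eq:W}) give
$$\sum_y\bigl[h_{y,b}(\omega')-h_{y,b}(\omega)\bigr]^2=\sum_y\av{W_{y,b}U}^2\le C\av{U^2}.$$
Multiplying by the conductance and summing over jumps and blocks, we find $\sum_{y,b}\En(h_{y,b})\le C\En(H)$.

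Finally, $\sum_{y,b}\gamma_{r(y,b)}\le CB\Sigma^2$. The Schwarz inequality turns Eq.~(\ref{eq:tele}) into $1\le C\Sigma\,[L\,\En(H)]^{1/2}$. This holds for every admissible $H$, which proves Eq.~(\ref{eq:low}) and the Theorem.

\section{Critical behaviour}\label{sec:critical}

\subsection{Critical density}

Apart from the factor $e^{-\mu}$, both $S-1$ and $S^*-1$ are power series in $\mu$. Their common radius of convergence is
\begin{equation}\label{eq:muc}
\mu_c=\liminf_{k\to\infty}\bigl[k!\sqrt{f(k)}\,\bigr]^{1/k}\in[0,\infty].
\end{equation}
By Eq.~(\ref{eq:main}), \emph{every rate obeying Eq.~(\ref{eq:hyp}) has $D(\mu)>0$ for $0<\mu<\mu_c$ and $D(\mu)=0$ for $\mu>\mu_c$.}

The critical density depends only on the tail of $f$, and finitely many zeros do not affect it. For the rate (\ref{eq:acv}) we get $\mu_c=\infty$, and $c\le D_L\le\tilde D$ for all sizes, uniformly in a neighbourhood of $\mu=N_c$. This proves, for the exact diffusivity, the positivity that was inferred in \cite{acv} from $\tilde D$ and from simulations.

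For $f(k)=(k!)^{-\alpha}$ with $\alpha\ge0$, we get $\mu_c=\infty$, $1$ or $0$ according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. By comparison, $\tilde D$ is positive for every $\alpha$, and the harmonic mean vanishes already for $\alpha>1$.

\subsection{Exponents}

Given $\mu_c>0$ and a real number $\beta$, take the positive rate
\begin{equation}\label{eq:family}
f(k)=\mathrm{const}\times\frac{\mu_c^{2k}\,k^{1-\beta}}{(k!)^2}.
\end{equation}
Then $w_k\asymp k^{\beta/2-1}(\mu/\mu_c)^k$. Our constants are uniform near $\mu_c$, so as $\mu\uparrow\mu_c$
\begin{equation}
D(\mu)\asymp
\begin{cases}
(\mu_c-\mu)^\beta,&\beta>0,\\
|\ln(\mu_c-\mu)|^{-2},&\beta=0,\\
1,&\beta<0.
\end{cases}
\end{equation}
Every critical density and every positive exponent therefore occur. For $\beta<0$ the series converges at $\mu_c$. Then $D(\mu_c)>0$, and the diffusivity drops discontinuously to zero.

\subsection{Scaling with the size}

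Put $k_L=\ln L/\ln\ln L$, which is to leading order the height of the tallest pile in the chain. Fix $0<\delta<1$. By Stirling's formula, $N=\lfloor(1-\delta)k_L\rfloor$ gives $Lp_N=L^{\delta+o(1)}$, while $N=\lceil(1+\delta)k_L\rceil$ gives $Lq_N=L^{-\delta+o(1)}$. For large $L$ the Theorem yields
\begin{equation}
c\,\bigl(S^*_{\lceil(1+\delta)k_L\rceil}\bigr)^{-2}\le D_L\le C\,\bigl(S_{\lfloor(1-\delta)k_L\rfloor}\bigr)^{-2}+e^{-L^{\delta/2}} .
\end{equation}
Since $\delta$ is arbitrary, the rates (\ref{eq:family}) satisfy
\begin{equation}
D_L\asymp k_L^{-\beta}\quad(\mu=\mu_c,\ \beta>0),\qquad
D_L=(\mu_c/\mu)^{(2+o(1))k_L}\quad(\mu>\mu_c).
\end{equation}
The decay is slower than any power of $L$, so this transition would be hard to detect on short chains.

Faster decay of $f$ gives power laws. For $f(k)=(k!)^{-\alpha}$ with $\alpha>2$ we have $S_N=(N!)^{\alpha/2-1}e^{O(N)}$. Hence, at every density, the conductance is
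\begin{equation}
D_L/L=L^{1-\alpha+o(1)},
\end{equation}
instead of the Fourier behaviour $L^{-1}$.

\subsection{Dimensionality}

In dimension $d\ge2$ the current can go around the piles, and a standard percolation argument shows that a bounded positive rate gives no transition. On the box $\{0,\dots,L\}\times\{1,\dots,L\}^{d-1}$, define $D_L=L^{2-d}\inf\En(H)$. Now $\En$ includes all links, and $H$ is the population of the right face plus a function of the sites between the left and right faces.

Call a site low if it holds at most $K$ particles. In planar site percolation with parameter close enough to $1$, the mean maximal number of disjoint open crossings of a square of side $L$ is at least $cL$ for large $L$ \cite{kesten}. We choose $K$ accordingly and apply this to $L^{d-2}$ planar slices. The maximal number $\mathcal N$ of disjoint low paths between the two faces then has mean at least $cL^{d-1}$.

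Condition on the set of low sites and on the populations of all other sites. The low populations remain independent and identically distributed. For a low site $x$, let $v_x$ be the difference between the conditional means of $H$ given $n_x=1$ and given $n_x=0$. It equals $0$ on the left face and $1$ on the right face. The populations of adjacent low sites $x,x'$ can be exchanged by at most $K$ jumps, which keep both sites low and have rates bounded below. So $(v_x-v_{x'})^2$ is at most $C$ times the conditional contribution of that link to $\En(H)$.

The $\mathcal N$ paths have total length at most $2L^d$. By the Schwarz inequality they contribute at least $c\,\mathcal N^2/L^d$. Averaging, we obtain $D_L\ge c$ for large $L$, at every density.

\section{Conclusions and perspectives}

For walkers whose rate depends on the link population, and under condition (\ref{eq:hyp}), we have found the critical density exactly. For positive rates we have also found the diffusivity up to constant factors, uniformly up to the critical point. An isolated zero of the rate only slows the system down, as stated in \cite{acv}. A regular equilibrium state, however, does not exclude a transition in transport: on a chain, rare and long-lived piles suppress diffusion above the density (\ref{eq:muc}).

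Our results concern the linear response coefficient, equivalently the equilibrium fluctuations of the current. We have not derived the nonlinear Fourier equation at a finite density difference, nor the amplified density fluctuations observed in \cite{acv}. It would be interesting to study both when the reservoirs lie on opposite sides of $\mu_c$. The critical amplitudes are also open. So is the gap between $S$ and $S^*$ for rapidly decaying rates with zeros, which leaves $\mu_c$ unaffected but matters for the exponents.

\end{document}
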